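# A SHORT PROOF OF COCYCLE SUPERRIGIDITY FOR MALLEABLE ACTIONS WITH SPECTRAL GAP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Popa's cocycle superrigidity theorem for s-malleable actions with stable spectral gap, for all target groups of finite type. Averaging the deformation over the weak mixing subgroup produces a normal operator, so the deformation can be followed to time 1 by taking a power. The resulting intertwiners define a map into a single free, closed orbit of the target group, and this map untwists the cocycle.

## 1. Introduction

An orbit equivalence between two free measure preserving (m.p.) actions gives rise to a measurable cocycle. Since Zimmer's work ([Z]), a standard way to prove that such actions are conjugate has been to show that this cocycle is cohomologous to a group morphism. Popa discovered that for certain actions *every* cocycle with countable target has this property. He proved this for s-malleable actions, first using relative property (T) ([P1]) and then using spectral gap ([P2]).

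This paper gives a simpler proof of the second result, which is Theorem 1.1 of [P2].

**1.1. Theorem (Popa).** *Let $\Gamma\curvearrowright(X,\mu)$ be an m.p. action of a countable group on a standard probability space. Suppose that $H,H'\subset\Gamma$ are infinite commuting subgroups and that:*

*(a) $H\curvearrowright X$ has stable spectral gap;*

*(b) $H'\curvearrowright X$ is weak mixing;*

*(c) $HH'\curvearrowright X$ is s-malleable.*

*Then every cocycle for $\Gamma\curvearrowright X$ with values in a group $\mathcal V\in\mathscr U_{fin}$ untwists on $HH'$. It untwists on all of $\Gamma$ if $H'$ is w-normal in $\Gamma$, or if $H'$ is wq-normal in $\Gamma$ and $\Gamma\curvearrowright X$ is mixing.*

*These conclusions remain valid when (a), (b), (c) are assumed only for an m.p. action $HH'\curvearrowright X'$ of which $HH'\curvearrowright X$ is a relative weak mixing quotient.*

The terminology is that of [P1], [P2]. A group $\mathcal V$ is in $\mathscr U_{fin}$ if it is a closed subgroup of the unitary group of a von Neumann algebra $N$ having a faithful normal tracial state $\tau$, with $L^2N$ separable. Thus $\mathcal V$ is complete for the bi-invariant metric $\|u-v\|_2$. We fix $\mathcal V$ and $N$ throughout.

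Write $\sigma_g(f)(x)=f(g^{-1}x)$. Identities between functions are meant almost everywhere. A *cocycle* is a family of measurable maps $w_g:X\to\mathcal V$ with $w_{gh}=w_g\sigma_g(w_h)$. It *untwists* on a subgroup $G$ if, for some measurable $b:X\to\mathcal V$, the function $b^*w_g\sigma_g(b)$ is constant for every $g\in G$. These constants then form a group morphism $G\to\mathcal V$.

Put $L^2_0X=L^2X\ominus\mathbb C$. *Stable spectral gap* for $H$ means that the representation $\sigma\otimes\sigma$ of $H$ on $L^2_0X\otimes L^2_0X$ has no almost invariant unit vectors. An action is *s-malleable* if $X\times X$ carries a continuous m.p. flow $(\alpha_t)_{t\in\mathbb R}$ and an m.p. involution $\beta$, both commuting with the diagonal action, such that on functions
$$
\alpha_1(L^\infty X\otimes1)=1\otimes L^\infty X,\qquad \beta|_{L^\infty X\otimes1}=\mathrm{id},\qquad \beta\alpha_t\beta=\alpha_{-t}.
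$$

A quotient $Y\to Z$ of m.p. actions is *relative weak mixing* if the diagonal action on the relatively independent product $Y\times_ZY$ is ergodic. When $Z$ is a point, this is *weak mixing*.

Finally, consider a well ordered increasing chain of subgroups $(\Gamma_j)$ going from $\Gamma_0=H'$ to $\Gamma$, and put $\Gamma'_j=\bigcup_{i<j}\Gamma_i$ for $j>0$. The subgroup $H'$ is *w-normal* if the chain can be chosen with each $\Gamma'_j$ normal in $\Gamma_j$. It is *wq-normal* if the chain can be chosen with each $\Gamma_j$ generated by elements $g$ for which $g\Gamma'_jg^{-1}\cap\Gamma'_j$ is infinite.

Popa's proof starts by showing that $\alpha_t(w_k)\to w_k$ uniformly in $k\in H'$ as $t\to0$. Most of the work lies in untwisting $w$ on $H'$ from this estimate, which takes five stages:

1. Averaging, polar decomposition and a perturbation estimate give a partial isometry near $1$ that intertwines $w$ and $\alpha_t(w)$.
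2. An induction doubles $t$ repeatedly, matching the supports of the partial isometries, until $t=1$.
3. The approximate equivalences so obtained are turned into an exact unitary equivalence (2.12 in [P1]).
4. That equivalence is used to untwist $w$ in $\mathcal U(N)$ (3.2 in [P1]).
5. The untwisting is brought back into $\mathcal V$ (3.5 in [P1]).

Shorter accounts of [P1] were given by Furman ([Fu]) and Vaes ([V]). Later variants of the theorem, such as [D], keep Popa's scheme; Novac and Vaes discuss this and give an abstract version in [NV]. The doubling argument also remains in use elsewhere (e.g. 4.6 in [I]). Peterson and Sinclair ([PeS]) found another approach, based on derivations, for Gaussian actions.

We replace the five stages by two observations. The first is that the average $T_t$ of the unitary implementing $\alpha_t$ is a *normal* operator. Hence $T_{1/n}^{\,n}$ is an intertwiner at time $1$ with the same support as $T_{1/n}$. This replaces stages 1 and 2. The second is that these intertwiners need not be made unitary, or even invertible. Listed together, they give a map from $X$ to the separating vectors of a Hilbert $N$-module. The $\mathcal V$-orbit of such a vector is free and closed, and weak mixing confines the map to one orbit. This untwists $w$ directly in $\mathcal V$ and replaces stages 3, 4 and 5.

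These two shortcuts are the only parts we believe to be new. The overall strategy, the spectral gap argument and the averaging are Popa's. So is the fact that $\beta$ fixes the self-intertwiners of $w$, which drives his doubling and from which we derive normality. Handling weak mixing through invariant distances follows Furman ([Fu]; see also [GW]). Reading off a cocycle from a map into one orbit is the idea of Zimmer's cocycle reduction lemma ([Z]).

Section 2 contains the two lemmas on weak mixing, Section 3 the spectral gap inequality, and Section 4 the proof of Theorem 1.1. No result of [P1] or [P2] is used. Beyond basic measure theory and operator theory, we need two standard facts: finite powers of a weak mixing action are ergodic, and a mixing action is weak mixing on every infinite subgroup.

## 2. Weak mixing and closed orbits

The first lemma is well known (cf. [Fu], [GW]).

**2.1. Lemma.** *Let $Y\to Z$ be a relative weak mixing quotient of m.p. actions of a countable group $G$. Let $f$ be a measurable map from $Y$ to a separable Hilbert space $\mathcal K$, and let $d$ be a continuous pseudometric on $\mathcal K$. If $d(f(y),f(y'))$ is $G$-invariant on $Y\times_ZY$, then it vanishes a.e. In particular, if $d$ is the norm distance, then $f$ factors through $Z$.*

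*Proof.* By ergodicity, the function equals a constant $c$. Given $\varepsilon>0$, cover $\mathcal K$ by countably many $d$-balls of radius $\varepsilon$. The preimage $E\subset Y$ of one of them has positive measure. If $(\nu_z)_{z\in Z}$ are the fiber measures, then $E\times_ZE$ has measure $\int\nu_z(E)^2\,dz>0$. So $c\le2\varepsilon$, and therefore $c=0$. For the norm distance, this says that $f$ is $\nu_z$-a.e. constant for a.e. $z$. $\square$

**2.2. Lemma.** *Let $w$ be a $\mathcal V$-valued cocycle for a weak mixing action $G\curvearrowright X$. Suppose that $N$ is unitally represented on a separable Hilbert space $\mathcal K$, and that $U_g$, $g\in G$, are unitaries on $\mathcal K$ commuting with $N$. Let $\phi:X\to\mathcal K$ be a measurable map such that:*

*(i) $\phi(x)=w_g(x)U_g\phi(g^{-1}x)$ for all $g\in G$;*

*(ii) for a.e. $x$ there is a positive $m(x)\in N$ with zero kernel such that $\|a\phi(x)\|^2=\tau(a\,m(x)\,a^*)$ for all $a\in N$.*

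*Then $w$ untwists on $G$.*

*Proof.* Put $d(\xi,\eta)=\inf_{v\in\mathcal V}\|\xi-v\eta\|$. This continuous pseudometric is unchanged if either argument is multiplied by an element of $\mathcal V$, or if both are multiplied by $U_g$. By (i) and Lemma 2.1, $d(\phi(x),\phi(x'))=0$ a.e. on $X\times X$. By Fubini's theorem there is a point $x_0$ satisfying (ii) such that, with $\xi=\phi(x_0)$, we have $\phi(x)\in\overline{\mathcal V\xi}$ for a.e. $x$.

Let $e_\varepsilon$ be the spectral projection of $m(x_0)$ for $[0,\varepsilon]$. Since $1\le\varepsilon^{-1}m(x_0)+e_\varepsilon$, condition (ii) gives
$$
\|u-v\|_2^2\le\varepsilon^{-1}\|u\xi-v\xi\|^2+4\tau(e_\varepsilon),\qquad u,v\in\mathcal V .
$$
As $m(x_0)$ has zero kernel, $\tau(e_\varepsilon)\to0$ when $\varepsilon\to0$. So the map $v\mapsto v\xi$, which is continuous by (ii), is injective and has a uniformly continuous inverse. Since $\mathcal V$ is complete, the orbit $\mathcal V\xi$ is closed.

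Hence $\phi(x)=b(x)\xi$ for a measurable $b:X\to\mathcal V$. With $w'_g=b^*w_g\sigma_g(b)$, condition (i) becomes $w'_g(x)^*\xi=U_g\xi$. The right side does not depend on $x$, so $w'_g$ is constant by injectivity. $\square$

## 3. Stable spectral gap

Stable spectral gap survives tensoring with arbitrary unitaries. This is known ([B]; 3.2 in [P2]). We include a direct proof, by the type of computation that underlies the Araki–Yamagami inequality ([AY]).

**3.1. Lemma.** *If $H\curvearrowright X$ has stable spectral gap, then there are a finite set $F\subset H$ and $C>0$ with the following property. For every Hilbert space $\mathcal L$, all unitaries $(R_h)_{h\in F}$ on $\mathcal L$ and every $\eta\in\mathcal L\otimes L^2_0X$,*
$$
\|\eta\|\le C\max_{h\in F}\|(R_h\otimes\sigma_h)\eta-\eta\| .
$$

*Proof.* By hypothesis there are $F$ and $C_0$ such that $\|\zeta\|\le C_0\max_{h\in F}\|(\sigma_h\otimes\sigma_h)\zeta-\zeta\|$ for all $\zeta\in L^2_0X\otimes L^2_0X$.

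Take a Schmidt decomposition $\eta=\sum_i s_i\,f_i\otimes e_i$, with $s_i\ge0$ and $(f_i)$, $(e_i)$ orthonormal. Put $\zeta=\sum_i s_i\,\overline{e_i}\otimes e_i$, so that $\|\zeta\|=\|\eta\|$. Fix $h\in F$, and write $u_{ij}=\langle R_hf_i,f_j\rangle$ and $v_{ij}=\langle\sigma_he_i,e_j\rangle$. Then
$$
\begin{aligned}
2\operatorname{Re}\langle(R_h\otimes\sigma_h)\eta,\eta\rangle
&=2\operatorname{Re}\sum_{i,j}s_is_ju_{ij}v_{ij}\\
&\le\sum_{i,j}s_is_j|u_{ij}|^2+\sum_{i,j}s_is_j|v_{ij}|^2\\
&\le\|\eta\|^2+\langle(\sigma_h\otimes\sigma_h)\zeta,\zeta\rangle ,
\end{aligned}
$$
where the last line uses $2s_is_j\le s_i^2+s_j^2$ and Bessel's inequality. This rearranges to
$$
\|(\sigma_h\otimes\sigma_h)\zeta-\zeta\|^2\le2\|(R_h\otimes\sigma_h)\eta-\eta\|^2 .
$$
So $C=\sqrt2\,C_0$ works. $\square$

## 4. Proof of cocycle superrigidity

*Proof of Theorem 1.1.* Assume (a), (b), (c), and let $w$ be a $\mathcal V$-valued cocycle. Let $M=L^\infty(X\times X)\overline\otimes N$ be the algebra of bounded measurable $N$-valued functions of $(x,y)$, with its natural trace. Let $M_1$ and $M_2$ be the subalgebras of functions of $x$ alone and of $y$ alone. We regard each $w_g$ as an element of $M_1$.

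The diagonal action, still denoted $\sigma$, and the maps $\alpha_t$, $\beta$ act on $M$ by trace preserving automorphisms that fix $N$. In particular, $\beta$ fixes $M_1$ pointwise and $\alpha_1(M_1)=M_2$.

**Step 1: uniform convergence on $H'$.** We claim that
$$
\varepsilon(t):=\sup_{k\in H'}\|\alpha_t(w_k)-w_k\|_2\longrightarrow0\qquad\text{as }t\to0. \tag{4.1}
$$

Fix $k\in H'$. For $h\in H$, define a unitary $\rho_h$ on $L^2M=L^2M_1\otimes L^2X$ by
$$
\rho_h(\eta)=w_h\,\sigma_h(\eta)\,\sigma_k(w_h)^* .
$$
Since $w_h$ and $\sigma_k(w_h)$ lie in $M_1$, it has the form $R_h\otimes\sigma_h$.

The equality $w_{hk}=w_{kh}$ says that $w_k=w_h\sigma_h(w_k)\sigma_k(w_h)^*$. Apply $\alpha_{\pm t}$ to it, and then replace both occurrences of $\alpha_{\pm t}(w_h)$ by $w_h$. This gives
$$
\|\rho_h(\alpha_{\pm t}(w_k))-\alpha_{\pm t}(w_k)\|_2\le2\|\alpha_t(w_h)-w_h\|_2 .
$$
The vector $\eta=\alpha_t(w_k)-\alpha_{-t}(w_k)$ satisfies $\beta(\eta)=-\eta$. It is therefore orthogonal to $M_1$, that is, $\eta\in L^2M_1\otimes L^2_0X$. By Lemma 3.1,
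$$
\|\alpha_{2t}(w_k)-w_k\|_2=\|\eta\|_2\le4C\max_{h\in F}\|\alpha_t(w_h)-w_h\|_2 .
$$
The right side is independent of $k$ and tends to $0$, which proves (4.1).

**Step 2: the averaged deformation is normal.** Let $M$ act on $L^2M$ by left multiplication. Denote by $S_k$, $A_t$, $B$ the unitaries of $L^2M$ that extend $\sigma_k$, $\alpha_t$, $\beta$. The cocycle identity makes $\pi_k=w_kS_k$ a representation of $H'$, and for $a\in M$,
$$
\pi_k(aA_t)\pi_k^*=w_k\sigma_k(a)\alpha_t(w_k)^*\,A_t. \tag{4.2}
$$

The maps $a\mapsto w_k\sigma_k(a)\alpha_t(w_k)^*$ form a linear, $\|\cdot\|_2$-isometric action of $H'$. Let $a_t$ be the element of least $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of the orbit of $1$, which is $\{w_k\alpha_t(w_k)^*:k\in H'\}$. Then $a_t$ is a contraction in $M$ with $\|a_t-1\|_2\le\varepsilon(t)$, and by uniqueness it is fixed by the action. By (4.2), the operator
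$$
T_t=a_tA_t
$$
commutes with $\pi(H')$.

Each $a=w_k\alpha_t(w_k)^*$ satisfies $\beta(a)=w_k\alpha_{-t}(w_k)^*=\alpha_{-t}(a^*)$. The identity $\beta(a)=\alpha_{-t}(a^*)$ passes to the closed convex hull, so
$$
BT_tB=\beta(a_t)A_{-t}=A_{-t}\,a_t^*=T_t^*. \tag{4.3}
$$

The element $q=T_tT_t^*=a_ta_t^*$ of $M$ also commutes with $\pi(H')$. In other words,
$$
q(x,y)=w_k(x)\,q(k^{-1}x,k^{-1}y)\,w_k(x)^*,\qquad k\in H'.
$$
Thus $\|q(x,y)-q(x,y')\|_2$ is $H'$-invariant on $X^3$, where $H'$ acts ergodically by (b). Lemma 2.1, applied to the first coordinate map $X\times X\to X$, shows that $q\in M_1$. So $q$ commutes with $B$, and (4.3) gives
$$
T_t^*T_t=B\,T_tT_t^*\,B=T_tT_t^* .
$$

**Step 3: untwisting on $H'$.** For $n\ge1$, write $T_{1/n}^{\,n}=c_nA_1$, where $c_n$ is a contraction in $M$. This operator commutes with $\pi(H')$, so by (4.2),
$$
c_n=w_k\,\sigma_k(c_n)\,\alpha_1(w_k)^*,\qquad k\in H'. \tag{4.4}
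$$
Normality of $T_{1/n}$ gives $c_nc_n^*=(a_{1/n}a_{1/n}^*)^n\in M_1$. Put
$$
m=\sum_{n\ge1}2^{-n}c_nc_n^*\in M_1,
$$
and let $e=\lim_j(1-m)^j$ be its kernel projection. For every $n$, the projection $e$ annihilates $(a_{1/n}a_{1/n}^*)^n$, so $ea_{1/n}=0$. Hence
$$
\|e\|_2=\|e(1-a_{1/n})\|_2\le\varepsilon(1/n)\longrightarrow0 .
$$
So $e=0$, which means that $m(x)$ has zero kernel for a.e. $x$.

Let $N$ act by left multiplication on $\mathcal K=\bigoplus_{n\ge1}L^2(X,L^2N)$. Since $\alpha_1(w_k)$ is a function of $y$ alone, we can define
$$
\phi(x)=\big(2^{-n/2}c_n(x,\cdot\,)\big)_{n\ge1},\qquad (U_k\xi)_n(y)=\xi_n(k^{-1}y)\,\alpha_1(w_k)(y)^* .
$$
The $U_k$ are unitaries commuting with $N$. Condition (i) of Lemma 2.2 is (4.4). Condition (ii) holds because, for a.e. $x$ and all $a\in N$,
$$
\|a\phi(x)\|^2=\sum_{n\ge1}2^{-n}\int\tau\big(a\,c_n(x,y)c_n(x,y)^*a^*\big)\,d\mu(y)=\tau(a\,m(x)\,a^*).
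$$
Thus $w$ untwists on $H'$.

**Step 4: extension to larger subgroups.** After replacing $w$ by a cohomologous cocycle, we may assume that the subgroup $\Lambda=\{g\in\Gamma: w_g\text{ is constant}\}$ contains $H'$. We claim that, for $g\in\Gamma$,
$$
\Lambda\cap g\Lambda g^{-1}\text{ is weak mixing on }X\quad\Longrightarrow\quad g\in\Lambda. \tag{4.5}
$$
Indeed, for $l\in\Lambda\cap g\Lambda g^{-1}$, expanding $w_{lg}=w_{g(g^{-1}lg)}$ gives $\sigma_l(w_g)=w_l^*\,w_g\,w_{g^{-1}lg}$. The two outer factors are constant unitaries. So $\|w_g(x)-w_g(x')\|_2$ is invariant under $\Lambda\cap g\Lambda g^{-1}$, and $w_g$ is constant by Lemma 2.1.

For $g\in H$, the intersection in (4.5) contains $H'$. Hence $HH'\subset\Lambda$.

Now let $(\Gamma_j)$ be a chain as in Section 1, and suppose that $\Gamma'_j\subset\Lambda$. In the w-normal case, the intersection in (4.5) contains $\Gamma'_j\supset H'$ for every $g\in\Gamma_j$. In the wq-normal case with $\Gamma\curvearrowright X$ mixing, it is infinite, hence weak mixing, for all $g$ in a generating set of $\Gamma_j$. Either way $\Gamma_j\subset\Lambda$, and transfinite induction gives $\Lambda=\Gamma$.

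**Step 5: quotients.** Suppose finally that (a), (b), (c) hold for $HH'\curvearrowright X'$, and that $p:X'\to X$ is a relative weak mixing quotient map of $HH'$-actions. Apply Steps 1–4 to the group $HH'$ and the cocycle $w_g\circ p$. We obtain a measurable $b:X'\to\mathcal V$ and a morphism $\delta:HH'\to\mathcal V$ such that
$$
b(g^{-1}z)=w_g(p(z))^*\,b(z)\,\delta_g,\qquad g\in HH'.
$$
It follows that $\|b(z)-b(z')\|_2$ is $HH'$-invariant on $X'\times_XX'$. By Lemma 2.1, $b$ factors through $X$, so $w$ untwists on $HH'$.

The action $H'\curvearrowright X$ is weak mixing, being a quotient of $H'\curvearrowright X'$. Step 4 used neither (a) nor (c), so it applies to $\Gamma\curvearrowright X$ and gives the remaining conclusions. $\square$

## 5. Final remarks

**5.1. Relative property (T).** Spectral gap entered only through (4.1). Suppose instead that $\Gamma\curvearrowright X$ is s-malleable and that $H'\subset\Gamma$ has relative property (T) and is weak mixing on $X$. For small $t$, the vector $1\in L^2M$ is almost invariant under the representation $a\mapsto w_g\sigma_g(a)\alpha_t(w_g)^*$ of $\Gamma$. By [J], sufficiently invariant unit vectors are then as close as we wish to $H'$-invariant vectors, which gives (4.1). Steps 2–4 therefore also prove the first assertion of Theorem 0.1 in [P1].

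**5.2. Scope.** Lemma 2.2 uses the points of $X$. We make no claim here about the version of Theorem 1.1 for actions on non-commutative algebras (4.1 in [P2]), or about the separate strong rigidity theorems 1.5 and 1.6 of that paper.
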